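\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\D}{\mathrm{D}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Dn}{\mathrm{Down}}
\newcommand{\price}{\operatorname{price}}
\newcommand{\stock}{\operatorname{stock}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{The largest quantum speedup\\ for comparison problems under partial information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the largest advantage that quantum comparisons can have over classical ones in the presence of partial information.
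We are given a poset $P$ on $n$ elements and must compute some function of an unknown linear extension of $P$.
Earlier work studied the task of identifying the whole extension.
We prove that for every poset and every function, if $q$ quantum comparisons suffice, then so do $O(q^4\log n\cdot\log^3(q\log n))$ deterministic comparisons.
The exponent $4$ and the factor $\log n$ are both necessary.
As a consequence, the quartic bound on quantum speedups for total Boolean functions extends, up to logarithmic factors, to every promise described by a 2-CNF formula.
\end{abstract}

\section{Introduction}

In a comparison problem, $n$ elements are arranged in an unknown total order, and we must answer a question about this order by testing which of two elements comes first.
\emph{Partial information} is a poset $P$ with which the order is promised to agree.
The input then ranges over the set $\Delta(P)$ of linear extensions of $P$, and a \emph{comparison problem under partial information} is a function $f$ defined on $\Delta(P)$, with arbitrary values.
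Examples include sorting, merging, selecting from a heap, ranking a key in a matrix with sorted rows and columns, and finding the minimum spanning tree when some comparisons between edge weights are known.
We write $\D(f)$ for the number of comparisons a deterministic algorithm needs in the worst case, and $\Q(f)$ for the number needed by a quantum algorithm that errs with probability at most $1/3$.

The best studied case is sorting, where $f$ is the identity.
Its classical complexity is $\Theta(\log|\Delta(P)|)$~\cite{F76,KS84}, and graph entropy gives efficient algorithms attaining this bound~\cite{KK95,CFJJM13}.
H\o{}yer, Neerbek, and Shi~\cite{HNS02} showed that quantum algorithms gain only a constant factor for ordinary sorting and for ordered search. For the latter problem the constant is now known~\cite{CC26}.
Yao~\cite{Y04} proved the quantum lower bound $\Omega(\log|\Delta(P)|)-O(n)$ for sorting any poset, and conjectured that the linear term can be dropped.
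Cardinal, Joret, and Roland~\cite{CJR19} confirmed this for a class containing all series-parallel posets.

Behind these results lies a broader question: how much can a quantum algorithm gain from partial information?
Sorting does not tell the whole story, since finding the minimum already admits a quadratic speedup~\cite{DH96}.
For problems without a promise, Beals et al.~\cite{BBCMW01} proved that speedups are at most polynomial, and the optimal exponent was later derived from Huang's sensitivity theorem~\cite{H19}.

\begin{theorem}[Aaronson, Ben-David, Kothari, Rao, and Tal~\cite{ABKRT21}]
\label{thm:abkrt}
With queries to the input bits, every total function $g:\{0,1\}^N\to\{0,1\}$ satisfies $\deg(g)=O(\Q(g)^2)$ and $\D(g)=O(\Q(g)^4)$, where $\deg(g)$ is the degree of $g$ as a real multilinear polynomial.
\end{theorem}

Partial information is a promise, however, and promises are what make exponential speedups such as Simon's~\cite{S97} possible.
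Such speedups have been excluded for symmetric problems~\cite{AA14}, for highly symmetric domains such as the set of all permutations~\cite{B16,DFLLV21}, for small domains~\cite{AB16}, and for the particular task of searching a poset~\cite{M09}.
When $P$ is empty, a polynomial relation can also be extracted from~\cite{BBCMW01} and the Ramsey argument of~\cite{MSM85}.
In general $\Delta(P)$ is neither symmetric nor small, and to our knowledge no bound on $\D(f)$ polynomial in $\Q(f)$ and $\log n$ was known.
Our main result gives one with the optimal exponent.
In asymptotic bounds, $\log x$ stands for $\max\{1,\log_2x\}$.

\begin{theorem}
\label{thm:main}
Let $P$ be a poset on $n$ elements, let $f$ be any function on $\Delta(P)$, and let $q=\Q(f)$. Then
\[
\D(f)=O\big(q^4\log n\cdot\log^3(q\log n)\big),
\]
where the implied constant is universal.
\end{theorem}

Unlike Theorem~\ref{thm:abkrt}, this bound depends on the size of the input. The dependence is unavoidable, and the bound is tight up to a factor polynomial in $\log q$ and $\log\log n$.

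\begin{theorem}
\label{thm:tight}
\begin{enumerate}
\item[(i)] For infinitely many $n$, some decision problem on an $n$-element poset is solved without error by two quantum comparisons, but requires $\Omega(\log n)$ randomized comparisons.
\item[(ii)] There is a constant $c$ such that, for infinitely many $q$ and all $n$ large enough in terms of $q$, some decision problem $f$ on an $n$-element poset has $\Q(f)\le q$ and $\D(f)\ge q^4\log n/\log^c q$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} does not imply Yao's conjecture, which asks for a constant factor in the one case of sorting.
It does have consequences outside the comparison model.

\begin{corollary}
\label{cor:cnf}
Let $g$ be any function whose domain is the solution set of a 2-CNF formula in $N$ variables. If $q$ quantum queries to the variables suffice to compute $g$, then so do $O(q^4\log N\cdot\log^3(q\log N))$ deterministic queries.
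\end{corollary}

This covers, for instance, the promise that the input is the truth table of a monotone function. With clauses of width three, exponential speedups reappear (Proposition~\ref{prop:three}).

Section~\ref{sec:patterns} introduces patterns, which play the role of monomials for functions of linear extensions.
Section~\ref{sec:quantum} extracts two properties of patterns from a quantum algorithm.
Section~\ref{sec:proof} turns these into a deterministic algorithm, using a potential based on graph entropy.
Section~\ref{sec:tight} proves Theorem~\ref{thm:tight} and Corollary~\ref{cor:cnf}.

\section{Linear extensions and patterns}
\label{sec:patterns}

We fix a poset $P=([n],\le_P)$ with $n\ge2$ and a nonconstant function $f$ on $\Delta(P)$.
For $\sigma\in\Delta(P)$, the rank of $x$ is $\sigma(x)$, and $\sigma$ \emph{inverts} the ordered pair $(x,y)$ if $\sigma(y)<\sigma(x)$.
We identify the values of $f$ with distinct standard basis vectors of a real vector space.
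Throughout, $P'$ is a poset on $[n]$ that contains all relations of $P$, so that $\Delta(P')\subseteq\Delta(P)$.

\paragraph*{Cubes.}
For $S\subseteq[n]$, let $P'[S]$ be obtained from $P'$ by replacing every $b\in S$ with two copies $b^-<b^+$. Both copies inherit the relations between $b$ and the other elements.
A \emph{cube} of $P'$ with support $S$ is a linear extension $\alpha$ of $P'[S]$.
Given signs $\varepsilon\in\{-1,+1\}^S$, we keep only the copy of sign $\varepsilon_b$ of each $b\in S$. This yields a linear extension $\alpha_\varepsilon\in\Delta(P')$, which we call a \emph{corner} of $\alpha$.
The \emph{derivative} of $f$ on $\alpha$ is
\[
\partial\alpha=\sum_{\varepsilon\in\{-1,+1\}^S}\Big(\prod_{b\in S}\varepsilon_b\Big)f(\alpha_\varepsilon).
\]

\paragraph*{Patterns.}
The \emph{pattern} of $\alpha$ is the order it induces on the $2|S|$ copies.
We write it as a word $\tau=\tau_1\cdots\tau_{2|S|}$ in which every letter of $S$ occurs twice, and we set $|\tau|=|S|$.
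A \emph{subpattern} is obtained by erasing both occurrences of some letters.
A pattern is \emph{active} for $P'$ if it is the pattern of a cube of $P'$ with nonzero derivative.
For example, if $f$ tests the order of two incomparable elements $a$ and $b$, then $abab$ is active, while $aabb$ and $abba$ are not.

An active pattern is \emph{maximal} if it is not a proper subpattern of an active pattern.
The empty pattern is always active, so maximal patterns exist.
Adding relations to $P'$ only removes cubes, and hence never creates an active pattern.

\begin{lemma}
\label{lem:rigid}
If $\tau$ is maximal for $P'$, then all cubes of $P'$ with pattern $\tau$ have the same nonzero derivative.
In particular, if the empty pattern is maximal, then $f$ is constant on $\Delta(P')$.
\end{lemma}
\begin{proof}
Let $S$ be the set of letters of $\tau$.
The cubes in question are the linear extensions of the poset generated by $P'[S]$ and the chain $\tau$, so they are connected under exchanges of adjacent symbols.
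Such an exchange preserves $\tau$, and therefore moves some $x\notin S$. Write the two cubes as
$\alpha=\cdots x\,z\cdots$ and $\alpha'=\cdots z\,x\cdots$.
Then $\beta=\cdots x^-\,z\,x^+\cdots$ is a cube with support $S\cup\{x\}$, and $\partial\beta=\partial\alpha'-\partial\alpha$.
Since $\tau$ is a proper subpattern of the pattern of $\beta$, we have $\partial\beta=0$.
\end{proof}

\section{Quantum comparisons and maximal patterns}
\label{sec:quantum}

A quantum comparison maps $|x,y,z\rangle$ to $|x,y,z\oplus[\sigma(x)<\sigma(y)]\rangle$.
An algorithm alternates comparisons with unitaries independent of $\sigma$, and ends with a measurement.
Let $q=\Q(f)$, and note that $1\le q\le n^2$.

\paragraph*{Active patterns are short.}

\begin{lemma}
\label{lem:short}
There is an integer $k=O(q^2)$, with $1\le k\le n$, such that $|\tau|\le k$ for every $P'$ and every pattern $\tau$ active for $P'$.
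\end{lemma}
\begin{proof}
Let $\alpha$ be a cube with support $S$, and choose a coordinate in which $\partial\alpha$ is nonzero.
Let $g(\varepsilon)$ be that coordinate of $f(\alpha_\varepsilon)$.
Then $g$ is a total Boolean function of $|S|$ variables whose top Fourier coefficient is nonzero, so $\deg(g)=|S|$.
A comparison in $\alpha_\varepsilon$ depends on at most two signs, which we can query and then uncompute.
Thus $\Q(g)\le4q$, and Theorem~\ref{thm:abkrt} gives $|S|=O(q^2)$.
\end{proof}

\paragraph*{Maximal patterns conflict with every input.}
Put $W=72q^2$.
The next lemma is the hybrid argument of Bennett, Bernstein, Brassard, and Vazirani~\cite{BBBV97}, with weights on elements rather than on queries. It is proved in Appendix~\ref{app:hybrid}.

\begin{lemma}
\label{lem:weights}
For every $\sigma\in\Delta(P)$ there are nonnegative weights $w_\sigma$ on $[n]$, of total at most $W$, with the following property.
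If $\sigma'\in\Delta(P)$ orders $[n]\setminus Z$ as $\sigma$ does and $f(\sigma')\ne f(\sigma)$, then $w_\sigma(Z)\ge1$.
\end{lemma}

We say that $\tau$ \emph{puts $x$ before $y$} if there are positions $i<i'$ with $x\le_{P'}\tau_i$ and $\tau_{i'}\le_{P'}y$.

\begin{lemma}
\label{lem:conflict}
Let $\tau$ be a nonempty maximal pattern for $P'$, let $\sigma\in\Delta(P')$, and let $Z\subseteq[n]$ satisfy $w_\sigma(Z)<1$.
Then there are $x,y\notin Z$ such that $\tau$ puts $x$ before $y$ and $\sigma$ inverts $(x,y)$.
\end{lemma}
\begin{proof}
Let $S$ be the set of letters of $\tau$. Let $\prec$ be the order generated by $P'[S]$ and the chain $\tau$, which is a partial order because $\tau$ is active.
Let $\kappa$ be the chain listing $[n]\setminus Z$ in the order $\sigma$, with every $b\in S\setminus Z$ replaced by $b^-,b^+$.

Suppose that $\prec$, restricted to the symbols of $\kappa$, is contained in $\kappa$.
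Then $\prec$ and $\kappa$ have a common linear extension $\alpha$.
This is a cube with pattern $\tau$, and all its corners order $[n]\setminus Z$ as $\sigma$ does.
By Lemma~\ref{lem:rigid} we have $\partial\alpha\ne0$. As $S\ne\emptyset$, the function $f$ is not constant on the corners, so one of them has a value different from $f(\sigma)$.
Lemma~\ref{lem:weights} gives $w_\sigma(Z)\ge1$, a contradiction.

Hence there are symbols $a\prec a'$ with $a'$ before $a$ in $\kappa$.
Let $x$ and $y$ be the elements underlying $a$ and $a'$.
They are distinct, since both orders place $b^-$ before $b^+$. So $\sigma$ inverts $(x,y)$.
In particular $a\prec a'$ is not a relation of $P'[S]$, and a path from $a$ to $a'$ must use an arc of the chain $\tau$.
The first and last symbols of $\tau$ on this path show that $\tau$ puts $x$ before $y$.
\end{proof}

\paragraph*{Discussion.}
On the Boolean cube, one would now query variables until all maximal monomials have disappeared.
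This is the strategy of Midrij\=anis~\cite{M04}. A greedy form of it, based on fractional hitting sets, appears in the work of Knop, Lovett, McGuire, and Yuan~\cite{KLMY21}.
We follow the same outline, but face a new obstacle.
The elements $x$ and $y$ of Lemma~\ref{lem:conflict} need not occur in $\tau$, and refuting $\tau$ requires finding both of them.
To keep the exponent $4$, we must be rewarded for finding just one.
Locating $x$ restricts where certain letters of $\tau$ can lie, and we measure such restrictions by the entropy of an interval graph, in the spirit of Kahn and Kim~\cite{KK95}.

\section{A proof of the quartic bound}
\label{sec:proof}

The algorithm maintains a sorted list $C$ of elements, initially empty.
We let $P'=P_C$ be the poset generated by $P$ and the chain $C$, and we write $\overline C=C\cup\{-\infty,+\infty\}$.
Each round inserts at most two elements into $C$, and the algorithm stops as soon as $f$ is constant on $\Delta(P_C)$.

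Let $J\ge1$ be an integer to be chosen at the end, and set
\[
h=\lceil\log_2(2k)\rceil,\qquad K=2^h-1,\qquad \eta=\frac1{16JW},\qquad \gamma=\frac{\eta}{120Kn^2},\qquad M=\gamma^{-2h-1}.
\]
Our choice of $J$ will guarantee that at all times
\begin{equation}
\label{eq:J}
2^J\ge\max\{K/\eta,\ |\overline C|\}.
\end{equation}

\paragraph*{Links.}
Fix a complete binary tree with $2^h$ leaves and $K$ internal vertices.
A \emph{link} is a triple $B=(v,L,R)$, where $v$ is an internal vertex and $L,R\subseteq[n]$.
It represents a cut with $L$ on its left and $R$ on its right.
Define
\begin{align*}
\ell(B)&=\max\{s\in C: s\le_{P_C}b\text{ for some }b\in L\},\\
r(B)&=\min\{s\in C: b\le_{P_C}s\text{ for some }b\in R\},
\end{align*}
where $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$.
The link is \emph{alive} if $\ell(B)\le r(B)$.
As $C$ grows, $\ell(B)$ can only increase and $r(B)$ can only decrease.
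Let $\Up(x)$ be the set of alive links with $x\le_{P_C}b$ for some $b\in L$. Let $\Dn(y)$ be the set of alive links with $b\le_{P_C}y$ for some $b\in R$.

Let $\cM$ be the set of maximal patterns for $P_C$.
For every $\tau\in\cM$ the algorithm keeps a \emph{layout}, which writes the symbols of $\tau$ from left to right on distinct leaves of the tree.
Layouts exist by Lemma~\ref{lem:short}, and the initial ones are arbitrary.
The \emph{links of $\tau$} are the $K$ triples $(v,L,R)$ in which $L$ and $R$ are the sets of letters below the left and right children of $v$.
They have two properties.
\begin{enumerate}
\item[(a)] All links of an active pattern are alive.
Indeed, $r(B)<\ell(B)$ would give $b'<_{P_C}b$ for some $b\in L$ and $b'\in R$, although a copy of $b$ precedes a copy of $b'$ in the pattern.
\item[(b)] If $\tau\in\cM$ puts $x$ before $y$, then a link of $\tau$ lies in $\Up(x)\cap\Dn(y)$.
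It is the link at the lowest common ancestor of the two leaves involved.
\end{enumerate}

\paragraph*{The potential.}
A \emph{mass function} assigns a number $m(B)\ge0$ to each alive link, subject to
\begin{equation}
\label{eq:mass}
\sum_{B:\ \ell(B)\le s\le r(B)}m(B)\le1\qquad\text{for all }s\in\overline C.
\end{equation}
These are the clique inequalities of an interval graph, so they describe the polytope over which its graph entropy is defined.
Each mass is at most $1$, and the total mass is at most $|\overline C|$.
Put
\[
\phi(\tau,m)=M^{|\tau|}\prod_{B\text{ link of }\tau}\frac1{m(B)},
\qquad
\Phi=\min_m\sum_{\tau\in\cM}\phi(\tau,m).
\]
By (a) and compactness, the minimum is finite and attained.
From now on $m$ denotes a minimizer, and $\mu$ is the probability distribution on $\cM$ given by $\mu(\tau)=\phi(\tau,m)/\Phi$.
For a set $\cB$ of alive links, $m(\cB)$ is its total mass, and $\mu[\cB]$ is the probability that a pattern drawn from $\mu$ has a link in $\cB$.

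\begin{lemma}
\label{lem:potential}
We always have $\Phi\ge1$, and initially $\ln\Phi=O(kh\log(nJ))$.
Moreover, $m(\cB)\ge\mu[\cB]/K$ for every set $\cB$ of alive links.
\end{lemma}
\begin{proof}
The set $\cM$ is nonempty and each term is at least $1$, so $\Phi\ge1$.

The numbers $(2n)^{-|L|-|R|}/(eK)$ sum to at most $1$ over all links $(v,L,R)$, and thus define a mass function.
There are at most $(n+1)^{2k}$ active patterns, and the sum of $|L|+|R|$ over the links of one of them is at most $2kh$. Therefore
\[
\Phi\le(n+1)^{2k}M^k(eK)^K(2n)^{2kh}.
\]
The second claim follows, since $K<4k\le 4n$ and $\ln M=O(h\log(nJ))$.

Finally, let $B$ be a link of some pattern in $\cM$.
For $0\le t\le1$, the function $(1-t)m+t\mathbf 1_B$ is a mass function.
The logarithmic derivative of the objective at $t=0$ is $K-\mu[\{B\}]/m(B)$, and it is nonnegative by minimality.
A union bound completes the proof.
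\end{proof}

\paragraph*{Useful pairs.}
We shall lower the potential by adding mass to some links, in room vacated by others.
For a set $\cB$ of alive links, define
\begin{align*}
\price(\cB)&=\min\{m(\cA):\cA\subseteq\cB,\ \mu[\cA]\ge\eta\},\\
\stock(\cB)&=\min\{m(\cB\setminus\cA):\cA\subseteq\cB,\ \mu[\cA]<\eta\}.
\end{align*}
The price is infinite if $\mu[\cB]<\eta$.
Enlarging $\cB$ can only lower its price and raise its stock.
Since $\mu[\cdot]$ is subadditive,
\begin{equation}
\label{eq:ps}
\mu[\cB]\ge2\eta\quad\Longrightarrow\quad\stock(\cB)\ge\price(\cB).
\end{equation}
By Lemma~\ref{lem:potential} and~\eqref{eq:J}, every finite price lies in $[2^{-J},2^J]$.

A \emph{level} is an integer $j$ with $|j|\le J$.
We write $\cB_{r\le s}$ for $\{B\in\cB:r(B)\le s\}$, and similarly for other conditions.
An ordered pair $(x,y)$ of distinct elements is \emph{useful} if there are a level $j$ and a witness $s\in\overline C$ for which one of the following holds:
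\begin{align}
\price(\Up(x)_{r\le s})&\le2^{j+1}&&\text{and}&\stock(\Dn(y)_{r\ge s})&\ge2^j,\label{eq:right}\\
\price(\Dn(y)_{\ell\ge s})&\le2^{j+1}&&\text{and}&\stock(\Up(x)_{\ell\le s})&\ge2^j.\label{eq:left}
\end{align}
The two conditions are mirror images of each other under reversal of the order.

\begin{lemma}
\label{lem:useful}
If $f$ is not constant on $\Delta(P_C)$, then every $\sigma\in\Delta(P_C)$ inverts a useful pair.
\end{lemma}
\begin{proof}
Call $B\in\Up(x)$ \emph{typical in $\Up(x)$} if, for some level $j$,
\begin{equation}
\label{eq:typup}
\price(\Up(x)_{r\le r(B)})\le2^{j+1}\quad\text{and}\quad\stock(\Up(x)_{\ell\le\ell(B)})\ge2^j.
\end{equation}
Symmetrically, call $B\in\Dn(y)$ \emph{typical in $\Dn(y)$} if, for some level $j'$,
\begin{equation}
\label{eq:typdown}
\price(\Dn(y)_{\ell\ge\ell(B)})\le2^{j'+1}\quad\text{and}\quad\stock(\Dn(y)_{r\ge r(B)})\ge2^{j'}.
\end{equation}

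We first show that atypical links are rare.
Fix $x$, and put $p(B)=\price(\Up(x)_{r\le r(B)})$.
Group the atypical links of $\Up(x)$ by the value of $\lfloor\log_2p(B)\rfloor$, which is a level or $\infty$.
There are at most $2J+2$ groups.
Suppose that a group $\cG$ has $\mu[\cG]\ge2\eta$.
Choose $B_1\in\cG$ maximizing $r$ and $B_2\in\cG$ maximizing $\ell$.
By monotonicity and~\eqref{eq:ps},
\[
\stock(\Up(x)_{\ell\le\ell(B_2)})\ge\stock(\cG)\ge\price(\cG)\ge p(B_1).
\]
Stocks are finite, so the value defining $\cG$ is a level $j$.
Then $p(B_1)\ge2^j$ and $p(B_2)\le2^{j+1}$, which makes $B_2$ typical, a contradiction.
Hence $\mu[\cG]<2\eta$ for every group. By symmetry, the same holds for $\Dn(x)$.

For $\tau\in\cM$, let $Z_\tau$ be the set of elements $x$ such that some link of $\tau$ is an atypical member of $\Up(x)$ or of $\Dn(x)$.
If $\tau$ is drawn from $\mu$, each element belongs to $Z_\tau$ with probability less than
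\[
2\cdot(2J+2)\cdot2\eta\le16J\eta=1/W.
\]
So the expectation of $w_\sigma(Z_\tau)$ is less than $1$, and we can fix $\tau\in\cM$ with $w_\sigma(Z_\tau)<1$.

This pattern is nonempty by Lemma~\ref{lem:rigid}.
Lemma~\ref{lem:conflict} and (b) provide a pair $(x,y)$ inverted by $\sigma$, with $x,y\notin Z_\tau$, and a link $B$ of $\tau$ in $\Up(x)\cap\Dn(y)$.
This link satisfies both~\eqref{eq:typup} and~\eqref{eq:typdown}.
If $j\le j'$, then~\eqref{eq:right} holds at level $j$ with witness $r(B)$.
Otherwise~\eqref{eq:left} holds at level $j'$ with witness $\ell(B)$.
\end{proof}

There may be many useful pairs, but only a few need to be tested.

\begin{lemma}
\label{lem:list}
If $f$ is not constant on $\Delta(P_C)$, then there is a list of at most $6(2J+1)$ useful pairs such that every $\sigma\in\Delta(P_C)$ inverts one of them.
\end{lemma}
\begin{proof}
Consider the digraph on $[n]$ whose arcs are the useful pairs and the strict relations of $P_C$.
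By Lemma~\ref{lem:useful} it has no topological order, so it contains a directed cycle. Take a shortest one.
Every $\sigma\in\Delta(P_C)$ inverts an arc of the cycle, and that arc must be a useful pair.

Suppose that two distinct arcs $(x_1,y_1)$ and $(x_2,y_2)$ of the cycle satisfy the same condition,~\eqref{eq:right} or~\eqref{eq:left}, at the same level, with witnesses $s_1\le s_2$.
By monotonicity, $(x_1,y_2)$ satisfies that condition too, with either witness.
As $y_2\ne y_1$, this arc would give a shorter cycle unless $x_1=y_2$.
So the arcs with a given condition and level pairwise share a vertex, and there are at most three of them.
\end{proof}

\paragraph*{One round.}
The algorithm compares the pairs in the list of Lemma~\ref{lem:list} and finds a useful pair $(x,y)$ that the input inverts.
It inserts $x$ and $y$ into $C$ by binary search, unless they are already there.
By~\eqref{eq:J}, all this takes $O(J)$ comparisons.
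We mark the objects after the round with a star.

The layouts are updated as follows.
A pattern in $\cM^*\cap\cM$ keeps its layout.
A pattern $\tau^*\in\cM^*\setminus\cM$ was active before the round, so it is a proper subpattern of some $\tau\in\cM$.
We choose one such $\tau$ as its \emph{parent}, and obtain the layout of $\tau^*$ by erasing letters from that of $\tau$.

\begin{lemma}
\label{lem:progress}
$\Phi^*\le e^{-\eta/5}\,\Phi$.
\end{lemma}
\begin{proof}
By symmetry, assume that $(x,y)$ satisfies~\eqref{eq:right} at level $j$ with witness $s$.

\emph{Patterns that remain maximal.}
We construct a function $m_1$ on the previously alive links, with $m\le m_1\le\frac32m$, that restricts to a mass function for $C^*$ and satisfies
\begin{equation}
\label{eq:old}
\sum_{\tau\in\cM^*\cap\cM}\phi(\tau,m_1)\le(1-\eta/3)\Phi.
\end{equation}
Note first that
\begin{equation}
\label{eq:load}
\sum_{B:\ \ell(B)\le z\le r(B)}m(B)\le1\qquad\text{for all }z\in\overline{C^*},
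\end{equation}
by~\eqref{eq:mass} applied to the last element of $\overline C$ that is at most $z$.
Since intervals only shrink, $m$ restricts to a mass function for $C^*$.

Let $\cD=\Dn(y)_{r\ge s}$, and let $\cD_0$ be the set of its links that are no longer alive.
If $\mu[\cD_0]\ge\eta$, take $m_1=m$.
By (a), the patterns with a link in $\cD_0$ are no longer active, and~\eqref{eq:old} follows.

Otherwise $m(\cD\setminus\cD_0)\ge\stock(\cD)\ge2^j$.
Choose $\cA\subseteq\Up(x)_{r\le s}$ with $\mu[\cA]\ge\eta$ and $m(\cA)\le2^{j+1}$.
Let $m_1=\frac32m$ on $\cA$ and $m_1=m$ elsewhere.
The term of each pattern with a link in $\cA$ is multiplied by at most $2/3$, which gives~\eqref{eq:old}.
We have added mass at most $2^j$, and only to links with $\ell^*(B)\ge x$ and $r^*(B)\le s$.
So it remains to check the constraints at points $z$ with $x\le z\le s$.
For such $z$, every $B\in\cD\setminus\cD_0$ satisfies
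\[
\ell(B)\le\ell^*(B)\le r^*(B)\le y<x\le z\le s\le r(B).
\]
These links are counted in~\eqref{eq:load}, but their new intervals miss $z$.
Their mass is at least $2^j$, so the constraint at $z$ holds for $m_1$.

\emph{Patterns that become maximal.}
We pass a small amount of mass to the links of subpatterns.
For each link $(v,L',R')$ that is alive after the round, put
\[
m_2(v,L',R')=\sum_{L\supseteq L',\,R\supseteq R'}\gamma^{|L\setminus L'|+|R\setminus R'|}\,m_1(v,L,R),
\]
where the sum is over previously alive links.
Then $m_2\ge m_1$ on the links still alive, and the total excess is at most
\[
\tfrac32(n+2)\big((1+\gamma)^{2n}-1\big)\le12n^2\gamma.
\]
Hence $m_2/(1+12n^2\gamma)$ is a mass function for $C^*$.

Suppose that $\tau^*$ is obtained from its parent $\tau$ by erasing $d\ge1$ letters.
Each of the $2d$ erased leaves has $h$ internal ancestors, so
\[
\phi(\tau^*,m_2)\le M^{-d}\gamma^{-2hd}\,\phi(\tau,m_1)\le\gamma^d\,\phi(\tau,m).
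\]
Summing over parents and nonempty sets of erased letters, we find that $\cM^*\setminus\cM$ contributes at most $((1+\gamma)^n-1)\Phi\le2n\gamma\Phi$.
Every pattern has $K$ links, and therefore
\[
\Phi^*\le(1+12n^2\gamma)^K\Big(1-\frac\eta3+2n\gamma\Big)\Phi
\le\exp\Big(\frac\eta{10}-\frac\eta3+\frac\eta{120}\Big)\Phi\le e^{-\eta/5}\Phi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As long as~\eqref{eq:J} holds, Lemmas~\ref{lem:potential} and~\ref{lem:progress} bound the number of rounds performed by
\[
T(J)=c\,Jq^4\log q\,\log(nJ),
\]
where $c$ is a universal constant.
Let $J$ be the least positive integer with $2^J\ge\max\{16JWK,\ 2T(J)+2\}$.
Then $J=O(\log(q\log n))$.
After $t$ rounds we have $|\overline C|\le2t+2$, so~\eqref{eq:J} holds throughout, by induction on $t$.

By Lemma~\ref{lem:list}, a further round is possible whenever $f$ is not constant on $\Delta(P_C)$.
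Thus $f$ is constant on $\Delta(P_C)$ after at most $T(J)$ rounds. The input belongs to this set, so its value is then known.
Since $q\le n^2$, we have $\log(nJ)=O(\log n)$, and the total number of comparisons is
\[
O(J\cdot T(J))=O\big(q^4\log n\cdot\log q\cdot\log^2(q\log n)\big).\qedhere
\]
\end{proof}

\section{Optimality and other promises}
\label{sec:tight}

\paragraph*{A speedup created by partial information.}
We build a poset in which the outcome of one comparison can force an entire Hadamard codeword.
The quantum algorithm decodes the codeword as Bernstein and Vazirani do~\cite{BV97}. It then checks its answer at the decoded address, much as in the cheat sheet constructions of~\cite{ABK16}.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
(i) Let $H_d$ be the poset on the $4\cdot2^d$ elements $a_s,b_s,u_{y,0},u_{y,1}$, for $s,y\in\mathbb F_2^d$, generated by the relations
\[
u_{y,\,s\cdot y}<a_s\qquad\text{and}\qquad b_s<u_{y,\,1+s\cdot y}.
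\]
Let $g(\sigma)=1$ if $a_s$ precedes $b_s$ for some $s$, and $g(\sigma)=0$ otherwise.

If $a_s$ precedes $b_s$, then $[\sigma(u_{y,1})<\sigma(u_{y,0})]=s\cdot y$ for all $y$.
One comparison in superposition over $y$, followed by a Hadamard transform, then returns $s$ with certainty.
A second comparison tests whether $a_s$ precedes $b_s$ for the returned $s$.
If $g(\sigma)=0$, this test fails whichever $s$ is returned. So the algorithm never errs.

For the lower bound, fix $s$ and list the elements in the following order: the $b_{s'}$ with $s'\ne s$, the elements $u_{y,s\cdot y}$, then $a_s$ and $b_s$, the other elements $u$, and the $a_{s'}$ with $s'\ne s$.
This is a linear extension with $g=1$.
Exchanging $a_s$ and $b_s$ gives one with $g=0$ and affects no other comparison.
A deterministic decision tree must therefore contain all $2^d$ comparisons between $a_s$ and $b_s$, so $\D(g)\ge d$.
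A randomized tree contains each of them with probability at least $1/3$, so its depth is at least $d-2$.

(ii) Ambainis et al.~\cite{ABBLSS17} construct, for infinitely many $p$, a total function $F:\{0,1\}^p\to\{0,1\}$ with $\D(F)\ge p/\log^{O(1)}p$ and $\Q(F)\le p^{1/4}\log^{O(1)}p$.
For $n\ge(8p)^2$, let $d$ be the largest integer with $4p2^d\le n$, so that $d\ge\frac12\log_2n$.
Let $P$ be the series composition of $p$ copies of $H_d$ and a chain on the remaining elements.
A linear extension of $P$ is a tuple $(\sigma_1,\dots,\sigma_p)$ of linear extensions of $H_d$. We set $f=F(g(\sigma_1),\dots,g(\sigma_p))$.
Computing and uncomputing $g$ shows that $\Q(f)\le4\Q(F)$.

The usual composition argument (see~\cite{T13}) gives $\D(f)\ge d\cdot\D(F)$.
Indeed, we can simulate a decision tree for $f$, answering the first $d-1$ comparisons inside each copy so that $g$ remains undetermined there.
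At the $d$th comparison inside copy $i$, we query the $i$th input bit of $F$, and fix a linear extension of that copy which has this value of $g$ and agrees with the earlier answers.
When the tree stops, each unfixed copy can still take either value, so the bits we have read determine $F$.
The two bounds give (ii), with $q=p^{1/4}\log^{O(1)}p$.
\end{proof}

Every total Boolean function is a comparison problem on a series composition of two-element antichains.
The nearly quartic separation between randomized and quantum query complexity announced in~\cite{O26} therefore implies that the exponent $4$ stays optimal when the classical algorithm is randomized.

\paragraph*{Extending the result to 2-CNF promises.}
The reduction uses a majority map, as in the theory of retracts of hypercubes~\cite{B84}.

\begin{proof}[Proof of Corollary~\ref{cor:cnf}]
Fix a solution $x^0$ of the formula.
Each clause $a\vee b$ yields the implications $\neg a\to b$ and $\neg b\to a$.
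Let $P$ consist of the strongly connected components of this digraph on the literals, ordered by reachability, together with an isolated element $\theta$.
It has at most $2N+1$ elements.

Given $\sigma\in\Delta(P)$, let $t(a)=1$ if the component of the literal $a$ comes after $\theta$, and $t(a)=0$ otherwise. Define
\[
x_\sigma(a)=\operatorname{maj}\big(t(a),\ 1-t(\neg a),\ x^0(a)\big).
\]
Then $x_\sigma(\neg a)=1-x_\sigma(a)$.
All three arguments are nondecreasing along implications, so $x_\sigma$ is a solution.
Put $f(\sigma)=g(x_\sigma)$.
Each variable of $x_\sigma$ is determined by two comparisons, so $\Q(f)\le4q$.

Conversely, given a solution $x$, list the false components, then $\theta$, then the true components, ordering each group by a fixed linear extension of $P$.
The resulting $\sigma$ belongs to $\Delta(P)$ and satisfies $x_\sigma=x$. Each comparison in $\sigma$ is determined by at most two variables of $x$.
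Hence $\D(g)\le2\D(f)$, and Theorem~\ref{thm:main} applies.
\end{proof}

The restriction to width two is necessary. The following consequence of Simon's separation is proved in Appendix~\ref{app:three}.

\begin{proposition}
\label{prop:three}
For infinitely many $N$, some Boolean function on the solution set of a 3-CNF formula in $N$ variables has quantum query complexity $O(\log^2N)$ and randomized query complexity $N^{\Omega(1)}$.
\end{proposition}

\section*{Conclusion}

The table gives the deterministic cost of replacing $q$ quantum queries, for an arbitrary function on each domain. In the two middle rows, the factor $\log^3(q\log n)$, respectively $\log^3(q\log N)$, is omitted.

\begin{center}
\begin{tabular}{|l|l|}
\hline
Domain & Deterministic cost\\
\hline
$\{0,1\}^N$ & $O(q^4)$, by~\cite{ABKRT21}\\
Linear extensions of a poset & $O(q^4\log n)$\\
Solutions of a 2-CNF formula & $O(q^4\log N)$\\
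Solutions of a 3-CNF formula & not polynomial in $q$ and $\log N$\\
\hline
\end{tabular}
\end{center}

Partial information in the form of a poset can therefore add a factor of $\log n$ to the quartic speedup, and essentially nothing more.
We do not know whether the omitted factor can be removed.
Our proof also assumes that the elements are distinct, and it would be interesting to obtain the same bound for three-way comparisons on inputs with ties.

\appendix

\section{Proof of Lemma~\ref{lem:weights}}
\label{app:hybrid}

\begin{proof}
Run an optimal quantum algorithm on $\sigma$.
Let $p_t(x)$ be the probability that measuring the query register just before the $t$th comparison gives a pair containing $x$.
Put $w_\sigma(x)=36q\sum_{t=1}^qp_t(x)$.
Since $\sum_xp_t(x)\le2$, the total weight is at most $72q^2$.

The oracles for $\sigma$ and $\sigma'$ agree on all pairs disjoint from $Z$.
Replacing one oracle by the other, one query at a time, shows that the final states $\psi$ and $\psi'$ satisfy
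\[
\|\psi-\psi'\|\le2\sum_{t=1}^q\Big(\sum_{x\in Z}p_t(x)\Big)^{1/2}
\le2\Big(q\sum_{t=1}^q\sum_{x\in Z}p_t(x)\Big)^{1/2}=\frac13\sqrt{w_\sigma(Z)}.
\]
As $f(\sigma)\ne f(\sigma')$, the two output distributions are at total variation distance at least $1/3$. Hence $\|\psi-\psi'\|\ge1/3$, and $w_\sigma(Z)\ge1$.
\end{proof}

\section{Proof of Proposition~\ref{prop:three}}
\label{app:three}

\begin{proof}
A map $G:\mathbb F_2^d\to\mathbb F_2^d$ has \emph{period} $s\ne0$ if, for distinct $y$ and $y'$, we have $G(y)=G(y')$ exactly when $y+y'=s$.
Simon~\cite{S97} showed that the period can be found with $O(d)$ quantum evaluations of $G$, while a randomized algorithm needs $2^{\Omega(d)}$ evaluations to find it with constant probability.

Take as variables the bits of $G$ and a bit $z_s$ for each $s\ne0$.
For each $s\neq0$ and each pair $y\ne y'$, impose the constraint
\[
z_s=1\ \Longrightarrow\ \big(G(y)=G(y')\iff y+y'=s\big).
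\]
It involves $2d+1$ variables, so it can be expressed in 3-CNF using $2^{O(d)}$ auxiliary variables of its own.
In total there are $N=2^{\Theta(d)}$ variables.
Let $g=\bigvee_sz_s$.
A quantum algorithm runs Simon's procedure to obtain a candidate $s\neq0$ and outputs $z_s$. This takes $O(d^2)$ queries.

Now suppose that a randomized algorithm computes $g$ with $t$ queries, and let $G$ have period $s$.
Consider the input in which $z=0$ and the input in which only $z_s$ equals $1$. In both, set the auxiliary variables of each constraint by a fixed rule from its $2d+1$ main variables.
The two inputs have different values of $g$, and they differ only in variables indexed by $s$.
So on the first input the algorithm reads such a variable with probability at least $1/3$.
Each query to this input can be simulated with at most two evaluations of $G$.
Testing whether $G(s')=G(0)$ for every index $s'$ encountered then finds the period with probability at least $1/3$, using $O(t)$ evaluations.
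Hence $t=2^{\Omega(d)}=N^{\Omega(1)}$.
\end{proof}

\end{document}
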